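\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A Short Proof of the Optimal Hardy Inequality on $\Z^2$]
{A Short Proof of the Optimal Hardy Inequality for Random Walks on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hake, Keller and Pogorzelski showed that the square root of the potential kernel of an aperiodic, symmetric random walk on $\Z^2$ with finite variance produces a null-critical Hardy weight. They also found the first two terms of this weight at infinity when the sixth moment is finite. We give a short, self-contained proof of both statements. Null-criticality follows from summation by parts and Fatou's lemma. The expansion follows from a first order Taylor estimate and the triangle inequality, and it needs only a fourth moment.
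\end{abstract}

\maketitle

\section{Introduction}

Dimension two is the borderline case for Hardy inequalities on lattices. Because of recurrence, one has to impose a boundary condition, and even then the inverse square weight must be damped by a logarithm. For the standard Laplacian on $\Z^2$, inequalities with a weight of order $|x|^{-2}(\log|x|)^{-2}$ are due to Rozenblum and Solomyak \cite{RS13} and to Kapitanski and Laptev \cite{KL16}.

Weights which cannot be improved come from the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP14}, see also \cite{DP16}. Keller, Pinchover and Pogorzelski \cite{KPP18} developed it for graphs, under hypotheses which exclude walks of infinite range. Versions based on Green potentials are given in \cite{HKP26b,DKP26}. Recently, Hake, Keller and Pogorzelski \cite{HKP26c} applied the construction to the potential kernel of an arbitrary aperiodic, symmetric random walk on $\Z^2$ with finite variance. They proved that the resulting weight is optimal and, for walks with a finite sixth moment, they expanded it at infinity.

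Their proof of optimality controls the flux through the level sets of the kernel by a Stokes type formula from \cite{KPP18}. It then invokes a criticality test from \cite{HKP26b} and a necessary condition for positive-criticality from \cite{HKP26a}. Their proof of the expansion starts from asymptotics of the kernel with error $\cO(|x|^{-4})$, taken from \cite{FU96,Uch98}, and follows the cancellations in several third order Taylor expansions.

The purpose of this note is to prove the same theorem without these tools. Each of its two parts takes about a page. We need only a rough form of the classical asymptotics of the kernel, and we include a proof of this as well. As a by-product, the sixth moment is replaced by the fourth.

\section{Main results}\label{sec:main}

We keep the terminology of \cite{HKP26c}. A \emph{graph} over a countable set $X$ is a symmetric map $b\colon X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$ for every $x$. Let $C_c(X)$ be the space of finitely supported real functions, and let $\cF$ consist of all $f\colon X\to\R$ with $\sum_y b(x,y)|f(y)|<\infty$ for every $x$. The Laplacian of $f\in\cF$ and the associated form are
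\begin{align*}
\cL f(x)&=\sum_{y\in X}b(x,y)\big(f(x)-f(y)\big),\\
\cQ(f,g)&=\frac12\sum_{x,y\in X}b(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big).
\end{align*}
The energy $\cQ(f)=\cQ(f,f)\in[0,\infty]$ makes sense for every function $f$.

Let $Y\subseteq X$. A non-zero function $w\colon Y\to[0,\infty)$ is a \emph{Hardy weight} on $Y$ if
\[
\cQ(\varphi)\ge w(\varphi):=\sum_{Y}w\varphi^2
\]
for all $\varphi\in C_c(X)$ supported in $Y$. It is \emph{critical} if no other Hardy weight dominates it. The \emph{ground state} of a critical weight is the solution $h\in\cF$ of $\cL h=wh$ on $Y$ which is strictly positive on $Y$ and zero elsewhere. (For its uniqueness up to a factor, see the remark in Section~\ref{sec:criterion}.) A critical weight is \emph{null-critical}, or \emph{optimal}, if $\sum_Y wh^2=\infty$.

\medskip

A \emph{transition weight} over $\Z^2$ is an even function $\mu\colon\Z^2\to[0,\infty)$ whose support generates the group $\Z^2$ and for which $\|\mu\|_2<\infty$. Here $\|\mu\|_M=\sum_v\mu(v)|v|^M$. We write $\Delta_\mu$ for the Laplacian of the graph $b_\mu(x,y)=\mu(x-y)$, $x\ne y$, and we put
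\[
\theta=\sum_{v\in\Z^2}\mu(v),\qquad
\Sigma_\mu=\sum_{v\in\Z^2}\mu(v)vv^T,\qquad
\sigma=(\det\Sigma_\mu)^{1/4}.
\]
The matrix $\Sigma_\mu$ is positive definite. For $x\in\R^2$, let $x_\mu=\sigma\Sigma_\mu^{-1/2}x$ and $|x|_\mu=|x_\mu|$. With $\T^2=[-\pi,\pi]^2$ and $\widehat\mu_0(\xi)=\theta^{-1}\sum_v\mu(v)e^{-i\ip{v}{\xi}}$, the \emph{potential kernel} is
\[
a_\mu(x)=\frac1{(2\pi)^2}\int_{\T^2}\frac{1-e^{-i\ip{x}{\xi}}}{1-\widehat\mu_0(\xi)}\,d\xi,\qquad x\in\Z^2.
\]
The following result is \cite[Theorem~1]{HKP26c}, except that the hypothesis $\|\mu\|_6<\infty$ is weakened to $\|\mu\|_4<\infty$.

\begin{theorem}\label{thm:main}
For every transition weight $\mu$ over $\Z^2$, the function
\[
w_\mu=\frac{\Delta_\mu a_\mu^{1/2}}{a_\mu^{1/2}}
\]
is a null-critical Hardy weight on $\Z^2\setminus\{0\}$. If $\|\mu\|_4<\infty$, then
\[
w_\mu(x)=\frac{\sqrt{\det\Sigma_\mu}}{8|x|_\mu^2(\log|x|_\mu)^2}
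-\frac{\kappa_\mu\pi\det\Sigma_\mu}{4\theta|x|_\mu^2(\log|x|_\mu)^3}
+\cO\bigg(\frac1{|x|^2(\log|x|)^4}\bigg)
\]
as $|x|\to\infty$, where $\kappa_\mu$ is the constant term in the expansion \eqref{eq:kernel} of $a_\mu$.
\end{theorem}

For the standard Laplacian one recovers \cite[Corollary~2]{HKP26c}.

\begin{corollary}\label{cor:main}
Let $\mu=1_{|x|=1}$ and let $\gamma$ be Euler's constant. As $|x|\to\infty$,
\[
w_\mu(x)=\frac1{4|x|^2(\log|x|)^2}-\frac{\log8+2\gamma}{4|x|^2(\log|x|)^3}
+\cO\bigg(\frac1{|x|^2(\log|x|)^4}\bigg).
\]
\end{corollary}

The first half of Theorem~\ref{thm:main} does not depend on the geometry of the lattice, and we deduce it from a criterion for graphs. We say that $u$ \emph{tends to infinity} if the set $\{u\le t\}$ is finite for every $t\in\R$.

\begin{theorem}\label{thm:criterion}
Let $b$ be a graph over $X$, let $o\in X$ and $Y=X\setminus\{o\}$. Suppose that $u\in\cF$ tends to infinity, that $u(o)=0$ and $u>0$ on $Y$, and that $\cL u=-\theta1_{\{o\}}$ for some $\theta>0$. Then $w=\cL u^{1/2}/u^{1/2}$ is a critical Hardy weight on $Y$, and $\sum_Ywu=\infty$. Thus, $w$ is null-critical with ground state $u^{1/2}$.
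\end{theorem}

We now describe which ideas are borrowed and where the proof becomes shorter. As usual, we use the ground state representation, see \cite{FSW08,KPP20}, and logarithmic cut-off functions, see \cite{PS05,DP16,KPP18}. The idea of bounding their energy by a pairing with $u$ through inequality \eqref{eq:mean} is taken from \cite[Lemmas~7 and~10]{HKP26b} and \cite{HKP26c}. We do not delete the vertex $o$ from the graph, however, and we choose a cut-off which equals $1$ there. Such a cut-off can be both monotone in $u$ and finitely supported. Summation by parts then evaluates the pairing exactly, and no analysis of level sets is needed. Our last step, by Fatou's lemma, is an elementary instance of the principle from \cite[Propositions~21 and~22]{HKP26a} that a defect in Green's formula rules out positive-criticality.

For the expansion we write the weight as a sum of squares. This formula is \cite[Corollary~2.3]{KPP18}, which builds on \cite{BHLLMY15}. It shows that $(2a_\mu w_\mu)^{1/2}$ is the $\ell^2(\mu)$-norm of the increments of $a_\mu^{1/2}$. A norm can be approximated by the triangle inequality, so it suffices to know the increments to first order, and there are no cancellations to follow.

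\begin{remark}
Theorem~\ref{thm:criterion} is the case of \cite[Theorem~3]{HKP26c} which is relevant for $\Z^2$. We do not reprove the general criterion, the results of \cite{HKP26c} for $d\ge3$, or the finer intermediate remainder in \cite[Proposition~15]{HKP26c}. None of these is part of Theorem~\ref{thm:main}.
\end{remark}

Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:criterion}. Section~\ref{sec:kernel} supplies two classical facts about $a_\mu$, and Section~\ref{sec:expansion} treats the behavior of $w_\mu$ at infinity. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proofs}.

\section{Criterion for general graphs}\label{sec:criterion}

For $g\in\cF$ and $f\in C_c(X)$, the sum $\sum_{x,y}b(x,y)(g(x)-g(y))f(x)$ converges absolutely. Symmetrizing it in $x$ and $y$ gives the summation by parts formula
\begin{equation}\label{eq:green}
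\cQ(g,f)=\sum_Xf\,\cL g.
\end{equation}
We also need the elementary inequality
\begin{equation}\label{eq:mean}
\sqrt{st}\,|\log s-\log t|\le|s-t|,\qquad s,t>0,
\end{equation}
which is $|z|\le|\sinh z|$ for $e^{2z}=s/t$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $h=u^{1/2}$. Then $h\in\cF$, since $h\le1+u$. The identity $2s(s-t)=(s-t)^2+(s^2-t^2)$ and the equation $\cL u=0$ on $Y$ give
\begin{equation}\label{eq:squares}
w(x)u(x)=h(x)\cL h(x)=\frac12\sum_{y\in X}b(x,y)\big(h(x)-h(y)\big)^2,\qquad x\in Y.
\end{equation}
Hence $w\ge0$. Moreover, $w>0$ at the neighbors of $o$, which exist as $\theta>0$.

\smallskip
\emph{The Hardy inequality.} Let $f\in C_c(X)$. Multiply the identity
\begin{multline*}
\big((hf)(x)-(hf)(y)\big)^2-\big(h(x)-h(y)\big)\big((hf^2)(x)-(hf^2)(y)\big)\\
=h(x)h(y)\big(f(x)-f(y)\big)^2
\end{multline*}
by $b(x,y)/2$ and sum over $x,y$. Since $\cQ(h,hf^2)=w(hf)$ by \eqref{eq:green}, we obtain the ground state representation
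\begin{equation}\label{eq:gsr}
\cQ(hf)-w(hf)=\frac12\sum_{x,y\in X}b(x,y)h(x)h(y)\big(f(x)-f(y)\big)^2\ge0.
\end{equation}
Every $\varphi\in C_c(X)$ supported in $Y$ has the form $hf$, so $w$ is a Hardy weight.

\smallskip
\emph{Criticality.} For $n\ge1$, let
\[
f_n=\max\Big\{0,\;1-\frac1n\log(1+u)\Big\}.
\]
Then $f_n\in C_c(X)$, $f_n(o)=1$, and $f_n$ increases to $1$ pointwise as $n\to\infty$. Inequality \eqref{eq:mean} with $s=1+u(x)$ and $t=1+u(y)$ shows that
\[
h(x)h(y)\,|f_n(x)-f_n(y)|\le\frac1n\,|u(x)-u(y)|.
\]
As $f_n$ is a non-increasing function of $u$, it follows that
\[
h(x)h(y)\big(f_n(x)-f_n(y)\big)^2\le-\frac1n\big(u(x)-u(y)\big)\big(f_n(x)-f_n(y)\big).
\]
Therefore, by \eqref{eq:gsr} and \eqref{eq:green},
\begin{equation}\label{eq:key}
\cQ(hf_n)-w(hf_n)\le-\frac1n\cQ(u,f_n)=-\frac1n\sum_Xf_n\,\cL u=\frac\theta n.
\end{equation}
If $w'\ge w$ is a Hardy weight on $Y$, then \eqref{eq:key} yields $\sum_Y(w'-w)uf_n^2\le\theta/n$. Letting $n\to\infty$, we find $w'=w$.

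\smallskip
\emph{Null-criticality.} Let $S=\sum_Ywu\in[0,\infty]$. In the double sum defining $\cQ(h)$, the terms with $x\in Y$ add up to $S$ by \eqref{eq:squares}. The terms with $x=o$ add up to $\frac12\sum_yb(o,y)u(y)=\theta/2$. Fatou's lemma and \eqref{eq:key} now give
\[
S+\frac\theta2=\cQ(h)\le\liminf_{n\to\infty}\cQ(hf_n)\le\liminf_{n\to\infty}w(hf_n)\le S.
\]
Since $\theta>0$, this forces $S=\infty$.
\end{proof}

\begin{remark}[Uniqueness of the ground state]
Although it is standard, let us note that uniqueness also follows from \eqref{eq:key} if $Y$ is connected. If $g$ is another ground state, then \eqref{eq:gsr} holds with $g$ in place of $h$. Taking $f=hf_n/g$ on $Y$ and letting $n\to\infty$, we see that $h/g$ is constant along every edge in $Y$.

For $b_\mu$, the set $Y=\Z^2\setminus\{0\}$ is connected. Indeed, $\Z^2$ is connected, and a piece $v,0,v'$ of a path can be replaced by $v,v+v',v'$ if $v'\neq-v$. If $v'=-v$, use $v,v+z,z,z-v,-v$, where $\mu(z)>0$ and $z\notin\R v$.
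\end{remark}

\section{The potential kernel}\label{sec:kernel}

The two lemmas of this section are known. The first can be found in \cite{Spi76}, and the second is a weak form of the expansion of Fukai and Uchiyama \cite{FU96}. In \cite{HKP26c}, the first lemma and a finer version of the second are quoted from the literature. We include proofs by the classical Fourier method so that Theorem~\ref{thm:main} does not rest on any quoted result.

Fix a transition weight $\mu$, write $a=a_\mu$, and set
\[
\psi(\xi)=\sum_{v\in\Z^2}\mu(v)\big(1-\cos\ip{v}{\xi}\big)=\theta\big(1-\widehat\mu_0(\xi)\big),\qquad
q(\xi)=\frac12\ip{\xi}{\Sigma_\mu\xi}.
\]
The only zero of $\psi$ in $\T^2$ is the origin, because the support of $\mu$ generates $\Z^2$. Also, $\psi=q+o(|\xi|^2)$ near $0$, because $\|\mu\|_2<\infty$. Thus, $\psi(\xi)$ is comparable to $|\xi|^2$ on $\T^2$. The imaginary part of the integrand defining $a$ is therefore integrable, and it is odd. Hence
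\begin{equation}\label{eq:cos}
a(x)=\frac{\theta}{(2\pi)^2}\int_{\T^2}\frac{1-\cos\ip{x}{\xi}}{\psi(\xi)}\,d\xi.
\end{equation}

\begin{lemma}\label{lem:basic}
The kernel $a$ vanishes at $0$, is strictly positive elsewhere and tends to infinity. Moreover, $a\in\cF$ and $\Delta_\mu a=-\theta1_{\{0\}}$.
\end{lemma}

\begin{proof}
The first two claims are clear from \eqref{eq:cos}. Restricting the integral to $|\xi|>\varepsilon$ and using the Riemann--Lebesgue lemma, we get
\[
\liminf_{|x|\to\infty}a(x)\ge\frac\theta{(2\pi)^2}\int_{\T^2\cap\{|\xi|>\varepsilon\}}\frac{d\xi}{\psi(\xi)}.
\]
The right hand side tends to infinity as $\varepsilon\to0$. Finally, since $\mu$ is even,
\[
\sum_v\mu(v)\big(1-\cos\ip{x+v}{\xi}\big)=\theta\big(1-\cos\ip{x}{\xi}\big)+\psi(\xi)\cos\ip{x}{\xi}.
\]
By \eqref{eq:cos} and Tonelli's theorem, $\sum_v\mu(v)a(x+v)=\theta a(x)+\theta1_{\{0\}}(x)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
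Let $\|\mu\|_4<\infty$ and $c=\theta/(\pi\sigma^2)$. There is a constant $\kappa_\mu$ such that, as $|x|\to\infty$,
\begin{equation}\label{eq:kernel}
a(x)=c\log|x|_\mu+\kappa_\mu+\cO\big(|x|^{-2}\log|x|\big).
\end{equation}
\end{lemma}

\begin{proof}
We compare $a$ with
\[
A(x)=\frac\theta{(2\pi)^2}\int_{\R^2}\big(1-\cos\ip{x}{\xi}\big)\frac{e^{-q(\xi)}}{q(\xi)}\,d\xi.
\]
Insert $e^{-q}/q=\int_1^\infty e^{-tq}\,dt$ and evaluate the Gaussian integral in $\xi$. With $\rho=\frac12\ip{x}{\Sigma_\mu^{-1}x}=|x|_\mu^2/(2\sigma^2)$, this gives
\[
A(x)=\frac c2\int_1^\infty\frac{1-e^{-\rho/t}}{t}\,dt=\frac c2\int_0^\rho\frac{1-e^{-s}}s\,ds
=c\log|x|_\mu+\mathrm{const}+\cO(e^{-\rho}).
\]
For $x\in\Z^2$, the periodicity of the cosine yields
\[
a(x)-A(x)=\frac\theta{(2\pi)^2}\int_{\T^2}\big(1-\cos\ip{x}{\xi}\big)F(\xi)\,d\xi,
\]
where $F(\xi)=1/\psi(\xi)-\sum_{k\in\Z^2}(e^{-q}/q)(\xi+2\pi k)$. The function $F$ is periodic and of class $C^2$ off $2\pi\Z^2$. Near $0$, it differs from $(q-\psi)/(q\psi)$ by a smooth function. For $j=0,1,2$, the fourth moment gives $D^j(q-\psi)=\cO(|\xi|^{4-j})$, while $D^j(1/q)$ and $D^j(1/\psi)$ are $\cO(|\xi|^{-2-j})$. By the product rule,
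\[
|D^jF(\xi)|\le C\operatorname{dist}(\xi,2\pi\Z^2)^{-j},\qquad j=0,1,2.
\]
In particular, $\int_{\T^2}F$ is a finite constant, and only the cosine term remains to be estimated. A shift by $\eta=\pi x/|x|^2$ reverses the sign of $\cos\ip{x}{\xi}$, so
\[
4\,\bigg|\int_{\T^2}F(\xi)\cos\ip{x}{\xi}\,d\xi\bigg|
\le\int_{\T^2}\big|2F(\xi)-F(\xi+\eta)-F(\xi-\eta)\big|\,d\xi.
\]
The last integrand is $\cO(1)$ for $|\xi|\le2|\eta|$ and $\cO(|\eta|^2|\xi|^{-2})$ on the rest of $\T^2$. Since $|\eta|=\pi/|x|$, the integral is $\cO(|x|^{-2}\log|x|)$.
\end{proof}

\section{Expansion of $w_\mu$}\label{sec:expansion}

Let $\ell(x)=c\log|x|_\mu+\kappa_\mu$, $x\in\R^2\setminus\{0\}$, be the main term in \eqref{eq:kernel}. All we use from Lemma~\ref{lem:kernel} is that $a=\ell+\cO(|x|^{-3/2})$.

\begin{proposition}\label{prop:expansion}
If $\|\mu\|_4<\infty$, then, as $|x|\to\infty$,
\[
w_\mu(x)=\frac{\sigma^2}{8|x|_\mu^2\,(\log|x|_\mu+\kappa_\mu/c)^2}+\cO\big(|x|^{-5/2}\big).
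\]
\end{proposition}

\begin{proof}
Put $h=a^{1/2}$. On the neighborhood of infinity in $\R^2$ where $\ell>1$, put $H=\ell^{1/2}$. There we have $\nabla H=\cO(|x|^{-1})$ and $D^2H=\cO(|x|^{-2})$, and at lattice points $|h-H|\le|a-\ell|=\cO(|x|^{-3/2})$. We claim that
\begin{equation}\label{eq:taylor}
\big|h(x+v)-h(x)-\ip{\nabla H(x)}{v}\big|\le C|v|^2|x|^{-3/2}
\end{equation}
for all large $x\in\Z^2$ and all $v\in\Z^2$, with $C$ independent of $x$ and $v$. The case $v=0$ is trivial. If $1\le|v|\le|x|/2$, then replacing $h$ by $H$ costs $\cO(|x|^{-3/2})$, and the Taylor remainder of $H$ is $\cO(|v|^2|x|^{-2})$. If $|v|>|x|/2$, we use the crude bound $h(y)\le C|y|^{1/2}$, $y\in\Z^2$. It shows that the left hand side is $\cO(|v|^{1/2}+|v|/|x|)$, which is $\cO(|v|^2|x|^{-3/2})$ in this range. This proves \eqref{eq:taylor}.

We now take norms in $\ell^2(\Z^2,\mu)$ with respect to $v$. By Lemma~\ref{lem:basic}, formula \eqref{eq:squares} applies to $u=a$, so the norm of $h(x+v)-h(x)$ is $(2a(x)w_\mu(x))^{1/2}$. Next,
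\[
\ip{\nabla H(x)}{v}=\frac{c\,\ip{x_\mu}{v_\mu}}{2H(x)|x|_\mu^2}
\qquad\text{and}\qquad
\sum_v\mu(v)v_\mu v_\mu^T=\sigma^2\,\mathrm{Id},
\]
so the norm of $\ip{\nabla H(x)}{v}$ is $c\sigma/(2H(x)|x|_\mu)$. The norm of $|v|^2$ is finite by assumption. Hence, by \eqref{eq:taylor} and the triangle inequality,
\[
\big(2a(x)w_\mu(x)\big)^{1/2}=\frac{c\sigma}{2\ell(x)^{1/2}|x|_\mu}+\cO\big(|x|^{-3/2}\big).
\]
Square this, divide by $2a(x)$ and use $1/a=1/\ell+\cO(|x|^{-3/2})$. The result is
\[
w_\mu(x)=\frac{c^2\sigma^2}{8\ell(x)^2|x|_\mu^2}+\cO\big(|x|^{-5/2}\big),
\]
which is the assertion.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, Theorem~\ref{thm:criterion} applies to $b=b_\mu$, $o=0$ and $u=a_\mu$. So $w_\mu$ is a null-critical Hardy weight on $\Z^2\setminus\{0\}$. If $\|\mu\|_4<\infty$, we insert
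\[
(L+\beta)^{-2}=L^{-2}-2\beta L^{-3}+\cO(L^{-4}),\qquad
L=\log|x|_\mu,\quad\beta=\frac{\kappa_\mu}{c}=\frac{\pi\sigma^2\kappa_\mu}\theta,
\]
into Proposition~\ref{prop:expansion}. As $\sigma^2=\sqrt{\det\Sigma_\mu}$, this gives the stated expansion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $\theta=4$ and $\Sigma_\mu=2\,\mathrm{Id}$, so $|x|_\mu=|x|$. For the simple random walk, the constant in \eqref{eq:kernel} has the classical value $\kappa_\mu=(\log8+2\gamma)/\pi$, see \cite[Remark~2]{FU96}. It remains to substitute these values into Theorem~\ref{thm:main}.
\end{proof}

\end{document}
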